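\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title[The sharp Bohr estimate on the three-dimensional sphere]{On the sharp estimate of Bohr--Favard type on the three-dimensional sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Solyanik's theorem that the best coefficient of $n^{-2}$ in the Bohr estimate for the Laplacian on $S^3$ is an integral of the reciprocal of the H\"ormander--Bernhardsson function. The uniform bound and its asymptotic sharpness both follow from one integral formula on the half-line. The test functions are given explicitly, and the proof uses neither extremal polynomials nor the Green kernel.

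In a separate last section we shorten the determination of the Bohr constant for fixed $n$, and show that in every dimension $d\geq2$ the Favard constant is strictly smaller when $n\geq2$.
\end{abstract}
\maketitle

\section{The classical estimates of Bohr and Favard}\label{sec:classical}

A periodic function without low frequencies is controlled by any one of its derivatives. Bohr~\cite{Bohr} found the sharp form of this principle for the first derivative in 1935, and Favard~\cite{Favard1936} found it for the higher derivatives in 1936. For the second derivative it reads
\begin{equation}\label{eq:classical}
 \norm{f}_\infty\leq\frac{\pi^2}{8n^2}\norm{f''}_\infty,
\end{equation}
where $f$ has period $2\pi$ and $\widehat f(k)=0$ for $|k|<n$. Without the spectral condition, the same expression bounds the distance from $f$ to the trigonometric polynomials of degree less than $n$; see~\cite[Chapter~7, \S\,4]{DeVoreLorentz}.

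The usual proof of~\eqref{eq:classical} has two parts. One first recovers $f$ from $f''$ by a kernel of least $L^1$ norm. One then observes that the sign of this kernel has no low frequencies, so that it can itself play the role of $f''$. We shall follow this plan on the sphere. There the sign of our kernel will need a small correction, which is supplied by another classical device: the periodization
\begin{equation}\label{eq:Levitan}
 h\longmapsto\sum_{j\in\mathbb Z}h(\theta+2\pi j)\sinc^2\!\left(\frac\theta2+\pi j\right),
 \qquad \sinc x=\frac{\sin x}{x},
\end{equation}
of Levitan~\cite{Levitan} and H\"ormander~\cite{Hormander}. The weights in~\eqref{eq:Levitan} are nonnegative and sum to one, so this operation does not increase the uniform norm.

\section{The Bohr problem on the sphere}\label{sec:problem}

We use the notation of Solyanik~\cite{Solyanik}. The sphere $S^d$, $d\geq2$, carries its normalized surface measure $\sigma_d$ and its Laplacian $\Delta$. The spherical harmonics of degree $\ell$ form the space $\mathcal H_\ell$, and $\mathcal H_{<n}$ is the sum of these spaces over $\ell<n$. For $n\geq1$ the \emph{Bohr constant} is
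\[
 H(n,S^d)=\sup\left\{\norm{f}_\infty:\; f\perp\mathcal H_{<n},\ \norm{\Delta f}_\infty\leq1\right\},
\]
where $f$ is smooth and complex-valued. We also put $H(S^d)=\sup_n n^2H(n,S^d)$. The finiteness of $H(S^d)$ is due to Kamzolov; an account of the earlier literature is given in~\cite[Section~2]{Solyanik}.

The value of $H(S^3)$ involves an extremal problem on the line. Let $\PW$ consist of the entire functions of exponential type at most one that belong to $L^1(\R)$, and let
\begin{equation}\label{eq:HB}
 M=\inf\left\{\norm{F}_{L^1(\R)}:\;F\in\PW,\ F(0)=1\right\}.
\end{equation}
This infimum is attained at the function $\varphi$ of H\"ormander and Bernhardsson~\cite{HB}, which has the form
\begin{equation}\label{eq:product}
 \varphi(z)=\prod_{j=1}^\infty\left(1-\frac{z^2}{a_j^2}\right),\qquad 0<a_1<a_2<\cdots;
\end{equation}
see also~\cite{BCOS} and~\cite[Section~1]{BORSp}. This is the only result about $\varphi$ that we quote. Define
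\[
 \beta=\frac M{2\pi}\int_0^\infty\frac{dy}{\varphi(iy)}.
\]
Our purpose is to prove the main theorem of~\cite{Solyanik}, namely Theorem~10.1 there, together with the limit relation of Theorem~9.2.

\begin{theorem}[Solyanik]\label{thm:main}
We have $n^2H(n,S^3)\leq\beta$ for all $n\geq1$, and
\[
 H(S^3)=\lim_{n\to\infty}n^2H(n,S^3)=\beta.
\]
\end{theorem}

The original proof occupies Sections~8--10 of~\cite{Solyanik}. It first finds each $H(n,S^3)$ by interpolating the Green kernel at the zeros of a weighted $L^1$ extremal polynomial. For even $n$ the answer is converted into an integral by partial fractions, and a normal-family argument shows that the rescaled polynomials tend to $\varphi$. The uniform bound is then obtained separately, by approximating the Newton kernel in $\R^3$. This last step requires a growth estimate for the entire approximant and the radial Fourier transform of distributions.

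Two ingredients of that proof are retained here. Our kernel $\mathcal K$ is the radial profile of the one in~\cite[Lemma~10.2]{Solyanik}, multiplied by $4\pi x^2$, and the multiplication by $\cos\theta$ in Lemma~\ref{lem:representation} is taken from the proof of~\cite[Theorem~10.1]{Solyanik}. The main new point is that the formula giving the upper bound also gives the limit, once it is applied to the periodization~\eqref{eq:Levitan} of $\sgn\varphi$. Thus the problem for fixed $n$ need not be solved at all. Gorbachev~\cite{Gorbachev} used the Fej\'er kernel in a similar spirit to compare~\eqref{eq:HB} with its periodic analogue. The second simplification concerns the kernel: its Fourier transform comes from a single residue, and its norm from a single test function.

The whole proof is contained in Sections~\ref{sec:kernel}--\ref{sec:proof}. Section~\ref{sec:alldimensions} plays no part in it and treats two other theorems of~\cite{Solyanik}.

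\section{An integrable kernel on the line}\label{sec:kernel}

Write $\widehat F(\lambda)=\int_\R F(x)e^{-i\lambda x}\,dx$. By the Paley--Wiener theorem, $\PW$ is the space of continuous integrable functions whose Fourier transform vanishes for $|\lambda|>1$. Each $F\in\PW$ satisfies $|F(z)|\leq Ce^{|\operatorname{Im}z|}$, and $F'\in L^1(\R)$ by Bernstein's inequality; see~\cite{Boas}.

Let $s=\sgn\varphi$ on the real line. We shall use the well-known identity
\begin{equation}\label{eq:reproduce}
 \int_\R F(x)s(x)\,dx=MF(0),\qquad F\in\PW.
\end{equation}
For real $F$ it says that the derivative of $\norm{\varphi+\varepsilon(F-F(0)\varphi)}_1$ vanishes at the minimum point $\varepsilon=0$. The complex case follows by linearity.

By~\eqref{eq:product}, $\varphi(iy)\geq(1+y^2/a_1^2)(1+y^2/a_2^2)$. Hence the positive measure
\[
 d\nu(y)=\frac2\pi\,\frac{dy}{\varphi(iy)},\qquad y>0,
\]
has a finite first moment and a finite mass $c$, and $cM=4\beta$. We split $c\varphi$ into two parts:
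\begin{equation}\label{eq:split}
 \mathcal K(x)=\varphi(x)\int_0^\infty\frac{x^2\,d\nu(y)}{x^2+y^2},
 \qquad
 \mathcal L(x)=\varphi(x)\int_0^\infty\frac{y^2\,d\nu(y)}{x^2+y^2}.
\end{equation}
Both are even, continuous and integrable, and both have the sign $s$ for $x\ne0$. In particular,
\begin{equation}\label{eq:sumofnorms}
 \norm{\mathcal K}_1+\norm{\mathcal L}_1=cM=4\beta.
\end{equation}
It turns out that the two parts have equal norms.

\begin{lemma}\label{lem:kernel}
The function $\mathcal K$ satisfies
\begin{equation}\label{eq:sine}
 \int_0^\infty\mathcal K(x)\frac{\sin\lambda x}{x}\,dx=\frac1\lambda,\qquad\lambda\geq1,
\end{equation}
and
\begin{equation}\label{eq:norm}
 \int_0^\infty|\mathcal K(x)|\,dx=\beta.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\geq1$ the function $\varphi(z)e^{i\lambda z}$ is bounded in the upper half-plane. Taking the residue at $iy$, we find
\[
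 \int_\R\frac{y^2\varphi(x)e^{i\lambda x}}{x^2+y^2}\,dx=\pi ye^{-\lambda y}\varphi(iy).
\]
When we integrate against $\nu$, the factor $\varphi(iy)$ cancels and there remains $2\int_0^\infty ye^{-\lambda y}\,dy$. Since $\mathcal K=c\varphi-\mathcal L$, it follows that
\begin{equation}\label{eq:transforms}
 \widehat{\mathcal L}(\lambda)=\frac2{\lambda^2},\qquad
 \widehat{\mathcal K}(\lambda)=-\frac2{\lambda^2},\qquad|\lambda|\geq1.
\end{equation}
Thus $\widehat{\mathcal K}$ is integrable, and Fourier inversion gives $\int_0^\infty\widehat{\mathcal K}=\pi\mathcal K(0)=0$. For $\lambda\geq1$ we obtain~\eqref{eq:sine}:
\[
 2\int_0^\infty\mathcal K(x)\frac{\sin\lambda x}{x}\,dx
 =\int_0^\lambda\widehat{\mathcal K}
 =-\int_\lambda^\infty\widehat{\mathcal K}=\frac2\lambda.
\]

To find the norm, put $u(x)=x\mathcal L(x)$. The function $xy^2/(x^2+y^2)$ is at most $y/2$ in modulus, and its derivative in $x$ is at most one in modulus and equals one at $x=0$. As $\varphi$ and $\varphi'$ are integrable, $u$ is a $C^1$ function with $u,u'\in L^1(\R)$ and $u'(0)=c$. By~\eqref{eq:transforms}, the Fourier transform of $u'$ is
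\[
 -\lambda\frac d{d\lambda}\widehat{\mathcal L}(\lambda)=2\widehat{\mathcal L}(\lambda),\qquad|\lambda|>1.
\]
Therefore $F=2\mathcal L-u'$ belongs to $\PW$, and $F(0)=2c-c=c$. The integral of $u'$ between consecutive zeros of $\varphi$ vanishes, so $\int_\R u's=0$. Now~\eqref{eq:reproduce} reads $2\norm{\mathcal L}_1=cM$. By~\eqref{eq:sumofnorms}, $\norm{\mathcal K}_1=2\beta$, which is~\eqref{eq:norm}.
\end{proof}

\section{An integral representation on \texorpdfstring{$S^3$}{S3}}\label{sec:representation}

Fix $e\in S^3$. For real $\theta$, call the set $\{\omega:e\cdot\omega=\cos\theta\}$ the parallel at angle $\theta$. On $[0,\pi]$ the angle is distributed with density $(2/\pi)\sin^2\theta$. If $Y\in\mathcal H_{k-1}$, then $-\Delta Y=(k^2-1)Y$, and the mean of $Y$ over the parallel is the zonal harmonic
\begin{equation}\label{eq:mean}
 Y(e)\frac{\sin k\theta}{k\sin\theta};
\end{equation}
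see~\cite[Chapter~IV, \S\,2]{SteinWeiss}. Formula~\eqref{eq:sine} lets us recover $f(e)$ from the means of its Laplacian.

\begin{lemma}\label{lem:representation}
Let $f\perp\mathcal H_{<n}$ be smooth, and let $g(\theta)$ be the mean of $-\Delta f$ over the parallel at angle $\theta$. Then
\begin{equation}\label{eq:representation}
 n^2f(e)=\int_0^\infty\mathcal K(x)\sinc\!\left(\frac{2x}n\right)g\!\left(\frac xn\right)dx.
\end{equation}
\end{lemma}

\begin{proof}
Expand $f=\sum_{k>n}Y_k$ with $Y_k\in\mathcal H_{k-1}$; the terms decrease faster than any power of $k$. By~\eqref{eq:mean},
\[
 g(\theta)\sin\theta\cos\theta
 =\sum_{k>n}Y_k(e)\,\frac{k^2-1}{2k}\bigl(\sin(k+1)\theta+\sin(k-1)\theta\bigr).
\]
Put $\theta=x/n$, multiply by $\mathcal K(x)/x$, and integrate over $(0,\infty)$. We may do so term by term, since $|\sin\lambda x|\leq\lambda x$. All the frequencies $(k\pm1)/n$ are at least one, so~\eqref{eq:sine} turns the right-hand side into
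\[
 \sum_{k>n}Y_k(e)\,\frac{k^2-1}{2k}\left(\frac n{k+1}+\frac n{k-1}\right)=nf(e).
\]
The left-hand side becomes $1/n$ times the integral in~\eqref{eq:representation}.
\end{proof}

\section{The Bohr constant on \texorpdfstring{$S^3$}{S3}}\label{sec:proof}

The integral in~\eqref{eq:representation} is nearly maximal when $g(x/n)$ is close to $s(x)$. The function $s(n\theta)$ is not periodic, and so we periodize it. The slight change of scale from $n$ to $n+2$ leaves room for the spectrum of the Fej\'er kernel and for one factor $\sin\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f\perp\mathcal H_{<n}$ and $\norm{\Delta f}_\infty\leq1$, then $|g|\leq1$ in Lemma~\ref{lem:representation}. Hence $n^2|f(e)|\leq\beta$ by~\eqref{eq:norm}. This holds at every point $e$, so $n^2H(n,S^3)\leq\beta$.

For the lower bound, define
\begin{equation}\label{eq:test}
 g_n(\theta)=\sum_{j\in\mathbb Z}s\bigl((n+2)(\theta+2\pi j)\bigr)\sinc^2\!\left(\frac\theta2+\pi j\right).
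\end{equation}
This function is even, $2\pi$-periodic, and bounded by one. For $1\leq k\leq n$,
\[
 \int_{-\pi}^\pi g_n(\theta)\sin\theta\sin k\theta\,d\theta
 =\int_\R s\bigl((n+2)\theta\bigr)\sinc^2\!\left(\frac\theta2\right)\sin\theta\sin k\theta\,d\theta=0.
\]
The last equality is~\eqref{eq:reproduce}, rescaled: the factor multiplying $s$ is integrable, has exponential type $k+2\leq n+2$, and vanishes at the origin. Let $h_n$ be the function on $S^3$ equal to $g_n(\theta)$ on the parallel at angle $\theta$. By~\eqref{eq:mean}, we have just shown that $h_n\perp\mathcal H_{<n}$.

For $t>0$ the heat regularization $e^{t\Delta}h_n$ is smooth, constant on parallels, bounded by one, and orthogonal to $\mathcal H_{<n}$. It therefore equals $-\Delta f$ for a function $f$ admissible in the definition of $H(n,S^3)$. Along a sequence $t\to0$ it tends to $h_n$ almost everywhere. Passing to the limit in~\eqref{eq:representation} gives
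\begin{equation}\label{eq:lower}
 n^2H(n,S^3)\geq\int_0^\infty\mathcal K(x)\sinc\!\left(\frac{2x}n\right)g_n\!\left(\frac xn\right)dx.
\end{equation}

Finally, fix $x$ with $\varphi(x)\ne0$ and put $\theta=x/n$ in~\eqref{eq:test}. As $n\to\infty$, the term with $j=0$ tends to $s(x)$, while the other terms have total weight $1-\sinc^2(x/(2n))\to0$. Thus $g_n(x/n)\to s(x)$. By dominated convergence, the right-hand side of~\eqref{eq:lower} tends to $\int_0^\infty\mathcal Ks=\beta$. Together with the upper bound, this proves the theorem.
\end{proof}

\section{The Bohr and Favard constants in arbitrary dimension}\label{sec:alldimensions}

We close with direct proofs of two results for fixed $n$. They concern $H(n,S^d)$ and the \emph{Favard constant}
\[
 K(n,S^d)=\sup\left\{E_{n-1}(f):\;\norm{\Delta f}_\infty\leq1\right\},
\]
where $f$ is smooth and $E_{n-1}(f)$ is its uniform distance from $\mathcal H_{<n}$.

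Let $w(t)=c_d(1-t^2)^{(d-2)/2}$ be the probability density of $t=e\cdot\omega$. On functions of $t$ the Laplacian is $\Delta v=w^{-1}((1-t^2)wv')'$. The Green kernel $G$ is determined by
\[
 (1-t^2)w(t)G'(t)=\int_{-1}^tw,\qquad\int_{-1}^1Gw=0.
\]
It is integrable against $w$ and tends to $+\infty$ at $t=1$. Averaging over parallels and integrating twice by parts shows that $\int G(x\cdot y)(-\Delta f)(y)\,d\sigma_d(y)$ equals $f(x)$ minus the mean of $f$.

Choose a real polynomial $p$ of degree less than $n$ which minimizes $\int|G-p|w$, and put
\[
 R=G-p,\qquad Tg(x)=\int_{S^d}R(x\cdot y)g(y)\,d\sigma_d(y).
\]
For smooth $f$ the difference $f-T(-\Delta f)$ lies in $\mathcal H_{<n}$, and it vanishes if $f\perp\mathcal H_{<n}$. The following formula is that of~\cite[Theorem~4.2]{Solyanik}. It is derived there from the positivity of all the derivatives of $G$; we count zeros by Rolle's theorem instead, as is customary in the periodic case.

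\begin{theorem}\label{thm:fixed}
Let $d\geq2$ and $n\geq1$. The error $R$ has exactly $n$ zeros in $(-1,1)$. The monic polynomial $q$ with these zeros is the unique real monic polynomial of degree $n$ minimizing $\int|q|w$, and
\[
 H(n,S^d)=\int_{-1}^1|R|w=\int_{-1}^1Gw\sgn q.
\]
\end{theorem}

\begin{proof}
The function $(1-t^2)wR'$ vanishes at $t=-1$ and has derivative $w(1-\Delta p)$. If $R$ had $n+1$ zeros, two applications of Rolle's theorem would give $n$ zeros of $1-\Delta p$. This is impossible for a polynomial of degree less than $n$ with mean one. So $R$ has at most $n$ zeros, and we may differentiate $\int|G-p|w$ at its minimum:
\begin{equation}\label{eq:moments}
 \int_{-1}^1Pw\sgn R=0,\qquad\deg P<n.
\end{equation}
No such $P$ can have the sign of $R$. Hence $R$ has $n$ changes of sign, and $\sgn R=\sgn q$. For any real monic $Q$ of degree $n$, \eqref{eq:moments} gives $\int|Q|w\geq\int Qw\sgn q=\int|q|w$, with equality only if $Q$ changes sign at the zeros of $q$, that is, if $Q=q$.

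The identity $f=T(-\Delta f)$ gives $H(n,S^d)\leq\int|R|w$. By~\eqref{eq:moments}, the function $h(y)=\sgn q(e\cdot y)$ is orthogonal to $\mathcal H_{<n}$, and $Th(e)=\int|R|w=\int Gw\sgn q$. Heat regularization of $h$ gives the opposite inequality.
\end{proof}

The next statement is proved for $d=2,3$ in~\cite[Theorems~15.2 and~18.1]{Solyanik}, by means of annihilating measures. We borrow from there the observation that equality is confined to two antipodal points, but apply it directly to the function being approximated. The final perturbation is the one familiar from Kolmogorov's criterion for best approximation.

\begin{theorem}\label{thm:strict}
If $d\geq2$ and $n\geq2$, then $K(n,S^d)<H(n,S^d)$.
\end{theorem}

\begin{proof}
Write $H=H(n,S^d)$. The set $\{Tg:\norm{g}_\infty\leq1\}$ is compact in $C(S^d)$. Indeed, it is bounded by $H$, equicontinuous because rotations act continuously on $L^1$, and closed by weak-* compactness. Since $E_{n-1}(f)=E_{n-1}(T(-\Delta f))$, it suffices to prove that $E_{n-1}(v)<H$ for each $v=Tg$ in this set.

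There is nothing to prove unless $|v(e)|=H$ at some point $e$. In that case $g$ agrees almost everywhere with a unimodular multiple of $\sgn q(e\cdot y)$. The parallels along which this function jumps determine their axis, so $|v|<H$ away from $\pm e$. Let $A(x)=a+b\,e\cdot x$ agree with $v$ at $\pm e$; then $A\in\mathcal H_{<n}$. On the open neighborhood $\{|v-A|<H\}$ of $\pm e$ we have
\[
 |v-\varepsilon A|\leq(1-\varepsilon)|v|+\varepsilon|v-A|<H,\qquad0<\varepsilon\leq1.
\]
On its compact complement the maximum of $|v|$ is less than $H$. Thus $\norm{v-\varepsilon A}_\infty<H$ for small $\varepsilon$.
\end{proof}

We have not revisited the explicit evaluations on $S^2$, $S^4$ and $S^6$ in~\cite{Solyanik}. The question raised there, whether the gap between the two constants persists after multiplication by $n^2$ and passage to the limit, is not settled by these arguments.

\begin{thebibliography}{99}

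\bibitem{Boas}
R.~P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{Bohr}
H.~Bohr, \emph{Ein allgemeiner Satz \"uber die Integration eines trigonometrischen Polynoms}, Prace Mat.-Fiz. \textbf{43} (1935), 273--288.

\bibitem{BORSp}
A.~Bondarenko, J.~Ortega-Cerd\`a, D.~Radchenko, and K.~Seip, \emph{The H\"ormander--Bernhardsson extremal function: a preliminary study}, in: Recent Advances in Approximation and Potential Theory, Birkh\"auser, Cham, 2026, 77--88; arXiv:2407.00970.

\bibitem{BCOS}
O.~F. Brevig, A.~Chirre, J.~Ortega-Cerd\`a, and K.~Seip, \emph{Point evaluation in Paley--Wiener spaces}, J. Anal. Math. \textbf{153} (2024), 595--670.

\bibitem{DeVoreLorentz}
R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation}, Springer, Berlin, 1993.

\bibitem{Favard1936}
J.~Favard, \emph{Application de la formule sommatoire d'Euler \`a la d\'emonstration de quelques propri\'et\'es extr\'emales des int\'egrales des fonctions p\'eriodiques ou presque-p\'eriodiques}, Mat. Tidsskr. B (1936), 81--94.

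\bibitem{Gorbachev}
D.~V. Gorbachev, \emph{An integral problem of Konyagin and the $(C,L)$-constants of Nikol'skii}, Proc. Steklov Inst. Math. (2005), suppl.~2, S117--S138.

\bibitem{Hormander}
L.~H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. \textbf{2} (1954), 33--45.

\bibitem{HB}
L.~H\"ormander and B.~Bernhardsson, \emph{An extension of Bohr's inequality}, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, Paris, 1993, 179--194.

\bibitem{Levitan}
B.~M. Levitan, \emph{\"Uber eine Verallgemeinerung der Ungleichungen von S.~Bernstein und H.~Bohr}, Dokl. Akad. Nauk SSSR \textbf{15} (1937), 169--172.

\bibitem{Solyanik}
A.~Solyanik, \emph{On best approximation and estimates of Bohr--Favard type on the sphere for functions with bounded Laplacian}, arXiv:2610.14811 (2026).

\bibitem{SteinWeiss}
E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, Princeton, 1971.

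\end{thebibliography}
\end{document}
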